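# The Gromov width of coadjoint orbits by finite-dimensional Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Caviedes Castro's upper bound for the Gromov width of an arbitrary coadjoint orbit of a compact Lie group. It uses no pseudoholomorphic curves, no algebraic geometry and no case analysis. It compares two functions on a finite-dimensional manifold of closed polygons in the group.

## 1. Introduction

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Roots $\gamma$ are normalised so that $e^\xi\in T$ acts on the root space by $e^{2\pi i\gamma(\xi)}$, and coroots satisfy $\gamma(\gamma^\vee)=2$. The orbit $\mathcal O_\lambda$ of $\lambda\in\mathfrak t$ carries the Kostant–Kirillov–Souriau form
$$\omega_\xi([v,\xi],[w,\xi])=\langle \xi,[v,w]\rangle .$$
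Its Gromov width is the supremum of $\pi r^2$ over all symplectic embeddings of the standard ball $B^{2n}(r)$, where $2n=\dim\mathcal O_\lambda$.

**Theorem.** *If $\mathcal O_\lambda$ is not a point, then*
$$\operatorname{Gwidth}(\mathcal O_\lambda,\omega)\le\min\{\,|\langle\lambda,\gamma^\vee\rangle| : \gamma\text{ a root},\ \langle\lambda,\gamma^\vee\rangle\ne0\,\}.$$

No regularity or rationality is assumed, and $G$ need not be simple.

### Previous proofs

The bound is due to Karshon–Tolman [KT] and Lu [Lu] for Grassmannians. Zoghi [Z] proved it for regular orbits satisfying a divisibility condition. Caviedes Castro [C] proved it for all orbits of simple groups, computing a Gromov–Witten invariant by a type-by-type analysis. Fang, Littelmann and Pabiniak [FLP] showed that it is sharp when $\lambda$ lies on a rational line.

The simplest earlier proof I know is that of Bonala and Cupit-Foutou [BC, §2]. Following Kollár and Ruan, they obtain a nonzero Gromov–Witten invariant from minimal rational curves on any uniruled projective manifold.

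Both [C] and [BC] finish with Gromov's argument [Gr]. For this they need the invariance of Gromov–Witten invariants beyond the classical semipositive setting. For example, on a regular orbit of $SU(4)$ the class $\alpha_1^\vee-2\alpha_2^\vee$ has Chern number $-2$ and can have positive area, which violates semipositivity. The invariance is the hardest part of those proofs. It is imported from the theory of virtual fundamental classes, or from Cieliebak and Mohnke's theory [CM] of Donaldson hypersurfaces.

### What is new

The inequality is known, and the contribution is the proof. It removes Gromov–Witten theory and all the analysis beneath it. It also removes the deformation theory of rational curves, the case analysis and the reduction to rational symplectic forms.

Its only inputs are root systems, Morse–Bott theory on a finite-dimensional manifold, and the Künneth, Thom and Gysin theorems. No theorem of symplectic topology is assumed, not even Gromov's non-squeezing theorem, which follows from the case $G=SU(2)^n$. To my knowledge this is the first proof of the theorem without pseudoholomorphic curves.

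### The idea

The group $\mathbb Z/p$ acts on closed $p$-gons in $G$. The fixed set is a union of adjoint orbits $Z_\nu$, indexed by lattice points $\nu$. Take a simple root $\alpha$, a lattice point $y\approx p\lambda$, and $x=y-\alpha^\vee$. The energy of $Z_y$ exceeds that of $Z_x$ by about $\langle\lambda,\alpha^\vee\rangle$.

A ball of larger capacity would let us push a point of $Z_y$ below all of $Z_x$, except the part lying over the ball. It would do so without creating non-fixed critical points (§5). One equivariant cohomology class forbids this (§§2 and 4).

Several ingredients have well-known sources.

- The polygons and their index come from Bott [B], and their critical point equation is a discrete Euler equation as in Moser–Veselov [MV].
- Lemma 1 is a variant of the Euler class argument of Atiyah–Bott [AB].
- Section 4 uses the divisibility principle of [GKM]. Its class is modelled on an affine Schubert class [KK], as suggested by Peterson's relation between loop groups and quantum cohomology [LS].
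- Slow radial Hamiltonians are from Hofer–Zehnder [HZ].
- Finite-dimensional methods in symplectic rigidity appear in [V, Gi], and cyclic symmetry is used for non-squeezing in [Ch].

Everything we need from these sources is proved below.

## 2. A lemma in equivariant Morse theory

Let $p$ be an odd prime and $\Gamma=\mathbb Z/p$. Cohomology has coefficients in $\mathbb F_p$, and equivariant cohomology is Borel's. We identify characters with their first Chern classes. Let $u$ be the character $1\mapsto e^{2\pi i/p}$ of $\Gamma$. Then $H^*(B\Gamma)$ is free over $\mathbb F_p[u]$, with generators in degrees $0$ and $1$.

Let $S$ be a torus, possibly trivial. Let $K=S\times\Gamma$ act on a manifold $P$ with compact $\Gamma$-fixed set. Suppose an integer $m_Z\ge0$ is given for each component $Z$ of this fixed set. Call a smooth $K$-invariant function $F$ **admissible** if:

1. its sublevel sets are compact;
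2. all its critical points are fixed by $\Gamma$;
3. at each critical point in $Z$, its Hessian on the normal space to $Z$ is nondegenerate of index $2m_Z$.

By symmetry, the tangent and normal spaces of $Z$ are orthogonal for the Hessian.

For an invariant subset $A\subset P$ we have $H_K^*(A\cap Z)=H_S^*(A\cap Z)\otimes H^*(B\Gamma)$. Restricting to each $Z$ and discarding the terms of degree less than $m_Z$ in $u$ defines a linear map
$$\tau:\ H^*_K(A)\longrightarrow\bigoplus_Z H_S^*(A\cap Z)\otimes u^{m_Z}H^*(B\Gamma).$$

**Lemma 1.** *Let $F$ be admissible, and suppose that $F$ is Morse–Bott or that $S$ is trivial. For every regular value $c$, the map $\tau$ is an isomorphism for $A=\{F\le c\}$.*

*Proof.* Suppose first that $F$ is Morse–Bott. The map $\tau$ is defined for pairs and commutes with their long exact sequences. By the five lemma, it suffices to treat a pair of sublevel sets separated by one critical value.

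The larger set retracts equivariantly onto the smaller one with the negative disc bundles of the critical manifolds attached [Wa]. Over a critical manifold $C\subset Z$, the negative bundle is $E_0\oplus E_1$. Here $E_0$ is tangent to $Z$, and $E_1$ is normal to $Z$ and has rank $2m_Z$. The fixed part of the disc bundle is the disc bundle of $E_0$.

Since $p$ is odd, $E_1$ is a sum of complex bundles on which $\Gamma$ acts by nontrivial characters. Its Euler class $e\in H^*_S(C)[u]$ therefore has degree $m_Z$ in $u$, with leading coefficient in $\mathbb F_p^\times$. Under the Thom isomorphism for $E_1$, restriction to the fixed part is multiplication by $e$. Multiplying by $e$ and then discarding the terms of degree less than $m_Z$ in $u$ is bijective, by division with remainder. This settles the Morse–Bott case.

Now let $S$ be trivial. Make a $C^2$-small invariant perturbation, supported in $\{F<c\}$, so that $F$ becomes Morse on the fixed part of that set. The new critical points are close to the old ones. There the normal gradient vanishes on the fixed set, by symmetry, and has invertible normal derivative. So it has no other zeros nearby. The perturbed function is thus admissible and is Morse on $\{F\le c\}$, and the first case applies. ∎

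## 3. Closed polygons

Passing to the universal cover of the commutator subgroup, we assume that $G$ is simply connected. Then $\Lambda=\ker(\exp|_{\mathfrak t})$ is the coroot lattice.

Take $\lambda$ dominant. Every positive coroot is a sum of simple coroots, so the minimum in the theorem equals
$$a=\langle\lambda,\alpha^\vee\rangle>0$$
for some simple root $\alpha$, which we fix.

Let $U=\{\xi\in\mathfrak g:|\xi|<R\}$. Choose $R$ so small that $\exp$ maps $U$ diffeomorphically onto the metric $R$-ball about $1$, and that $|\gamma|<1$ on $U\cap\mathfrak t$ for every root $\gamma$. Both sides of the theorem scale linearly in $\lambda$, so we may assume $|\lambda|<R/2$.

Define
$$P=\{(\xi_k)_{k\in\mathbb Z/p}\in U^p:\ g_0g_1\cdots g_{p-1}=1\},\qquad g_k=e^{\xi_k}.$$
This is diffeomorphic to an open subset of $G^{p-1}$. The group $G$ acts on it by conjugation, and $\Gamma$ acts by the shift $(\xi_k)\mapsto(\xi_{k+1})$.

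The $\Gamma$-fixed points are the constant sequences. Put $\Lambda_p=\Lambda\cap pU$. The components of the fixed set are the adjoint orbits
$$Z_\nu=\operatorname{Ad}(G)(\nu/p),\qquad \nu\in\Lambda_p/W.$$

An **edge at $\nu\in\Lambda_p$** is a pair $(\gamma,j)$, consisting of a root and an integer, with $0<j<\gamma(\nu)$. Note that $\gamma(\nu)<p$. Let $m(\nu)$ be the number of edges at $\nu$. From now on, admissibility and $\tau$ refer to the integers $m_{Z_\nu}=m(\nu)$.

Put $\phi(\xi)=\frac12|\xi|^2+\psi(|\xi|^2)$, where $\psi$ is smooth, convex and nondecreasing, vanishes on $[0,R^2/4]$, and tends to $\infty$ at $R^2$. For a smooth function $f$ with compact support in $\{|\xi|<R/2\}$, set
$$F_f=\sum_k\Big(\phi(\xi_k)+\frac1p f(\xi_k)\Big).$$
This function on $P$ is $\Gamma$-invariant and has compact sublevel sets. The function $F_0$ is also $G$-invariant.

For a function $\ell$ on $U\cong\exp U$, define $\ell^L,\ell^R:U\to\mathfrak g$ by
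$$\langle\ell^L(\xi),v\rangle=\tfrac d{dt}\big|_0\,\ell(e^\xi e^{tv}),\qquad\langle\ell^R(\xi),v\rangle=\tfrac d{dt}\big|_0\,\ell(e^{tv}e^\xi).$$
Differentiating along conjugation gives $\ell^L-\ell^R=[\nabla\ell,\xi]$. The Gauss lemma gives $\phi^L=\phi^R=\nabla\phi$.

The variations $g_k\mapsto e^{-tv_{k-1}}g_ke^{tv_k}$, for $v\in\mathfrak g^p$, span the tangent spaces of $P$. Along them,
$$dF_f(v)=\sum_k\Big\langle\Theta(\xi_k)-\Theta(\xi_{k+1})+\frac1pX(\xi_k),\ v_k\Big\rangle,\tag{1}$$
where
$$\Theta=\nabla\phi+\frac1pf^R,\qquad X(\xi)=[\nabla f(\xi),\xi].$$
So the critical points are the points of $P$ satisfying
$$\Theta(\xi_{k+1})-\Theta(\xi_k)=\tfrac1pX(\xi_k).\tag{2}$$
At a constant critical point, a tangent vector $(\dot\xi_k)$ lies in the kernel of the Hessian exactly when
$$d\Theta\,(\dot\xi_{k+1}-\dot\xi_k)=\tfrac1p\,dX\,\dot\xi_k.\tag{3}$$

**Lemma 2.** *$F_0$ is Morse–Bott and admissible.*

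*Proof.* Here $X=0$, and $\Theta=\nabla\phi$ is injective with positive definite derivative. By (2) and (3), the critical set is the fixed set and the Hessian is nondegenerate normal to it.

It remains to compute the index at $\xi=\nu/p$. By (1) and the formula for the derivative of $\exp$, the Hessian pulls back to the following form on $\mathfrak g^p$, which has the same index:
$$q(v)=\sum_k\langle\phi''(\xi)\dot\xi_k,\ v_k-v_{k-1}\rangle,\qquad \dot\xi_k=\frac{\operatorname{ad}\xi}{1-e^{-\operatorname{ad}\xi}}\big(v_k-e^{-\operatorname{ad}\xi}v_{k-1}\big).$$
The form splits over the centraliser of $\xi$ and the root planes with $\gamma(\nu)>0$. On the centraliser, $\dot\xi_k=v_k-v_{k-1}$, so $q\ge0$.

Identify such a root plane with $\mathbb C$, so that $\operatorname{ad}\xi=i\theta$ with $\theta=2\pi\gamma(\nu)/p\in(0,2\pi)$. On this plane $\phi''(\xi)$ is a positive scalar. The Fourier modes $v_k=e^{-ikt}$, with $t=2\pi j/p$ and $0\le j<p$, diagonalise $q$. The eigenvalues are positive multiples of
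$$\frac{i\theta}{1-e^{-i\theta}}\,(1-e^{i(t-\theta)})(1-e^{-it})=\frac{2\theta}{\sin(\theta/2)}\,\sin\frac t2\,\sin\frac{t-\theta}2 .$$
This is negative exactly when $0<j<\gamma(\nu)$. Each edge thus contributes $2$ to the index. ∎

## 4. A cohomology class

Take $p$ so large that, modulo $p$ in the character lattice of $T$, all roots are nonzero and any two roots $\gamma'\ne\pm\gamma$ are linearly independent.

Let $K=T\times\Gamma$. The even part of $H^*(BK)$ is the polynomial ring $H^*(BT)[u]$. For a class $\kappa\in H^*_K(P)$ of even degree and $\nu\in\Lambda_p$, let $\kappa(\nu)\in H^*(BT)[u]$ be its restriction to the $K$-fixed point $\nu/p$.

Give the edge $(\gamma,j)$ at $\nu$ the **weight** $\gamma-ju$ and the **endpoint** $s_\gamma\nu+j\gamma^\vee$. The endpoint lies strictly between $\nu$ and $s_\gamma\nu$. The weights at $\nu$ are pairwise non-proportional. Their product $e(\nu)$ has degree $m(\nu)$ in $u$, with leading coefficient in $\mathbb F_p^\times$.

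**Lemma 3.** *If an edge at $\nu$ has endpoint $\nu'$, then its weight divides $\kappa(\nu)-\kappa(\nu')$.*

*Proof.* Let the edge be $(\gamma,j)$. Write $\nu=\eta_0+\mu$ with $\eta_0=\frac12(\gamma(\nu)-j)\gamma^\vee$, so that $\gamma(\mu)=j$. Let $\Sigma\cong S^2$ be the adjoint orbit of $\eta_0$ under the root subgroup $SU(2)_\gamma$. The element $e^{\eta_0}=e^{-\mu}$ commutes with this subgroup, so $e^\eta=e^{-\mu}$ for every $\eta\in\Sigma$. Put
$$g_k(\eta)=e^{-k\mu/p}\,e^{\eta/p}\,e^{(k+1)\mu/p}.$$
This sequence is $p$-periodic, and its product is $e^\eta e^\mu=1$.

Each $g_k$ is conjugate to the end of the path $s\mapsto e^{s\eta/p}e^{s\mu/p}$, $0\le s\le1$. That path has length $|\eta+\mu|/p\le|\nu|/p<R$. We have therefore defined a map $\Sigma\to P$, and it sends the poles $\pm\eta_0$ to $\nu/p$ and $\nu'/p$.

The shift replaces $\eta$ by $\operatorname{Ad}(e^{-\mu/p})\eta$. So the map is equivariant when $K$ rotates $\Sigma$ through the character $\gamma-ju$. The values of $\kappa$ at the two poles have the same image in the equivariant cohomology of the equator. By the Gysin sequence, their difference is a multiple of $\gamma-ju$. ∎

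Let $y\in\Lambda_p$ satisfy $\beta(y)\ge3$ for all simple roots $\beta$, and put $x=y-\alpha^\vee$. Then $y-\gamma^\vee$ is dominant for every root $\gamma$, and $x\in\Lambda_p$ is regular.

Let $\varpi$ be the fundamental weight dual to $\alpha^\vee$. Let $D\in H^2(Z_x)$ be the first Chern class of the line bundle $G\times_T\mathbb C_\varpi$ over $Z_x=G/T$.

**Proposition 4.** *There is a class $\bar\kappa\in H^*_\Gamma(P)$ such that:*

- *$\tau(\bar\kappa)$ is $D\,u^{m(x)}$ on $Z_x$ and is zero on all other components;*
- *$\bar\kappa$ has nonzero restriction to every point of $Z_y$.*

*Proof.* Lift $D$ to $H_T^2(Z_x)$ as the equivariant Chern class minus the constant $\varpi$. Its value at $wx$ is $D(wx)=w\varpi-\varpi$. In particular,
$$D(x)=0,\qquad D(s_\alpha x)=-\alpha.$$
Put $D(\nu)=0$ for $\nu\notin Wx$.

The manifold $P$ retracts equivariantly onto a large sublevel set of $F_0$. By Lemmas 1 and 2, there is a class $\kappa\in H_K^{2m(x)+2}(P)$ for which $\tau(\kappa)$ is $Du^{m(x)}$ on $Z_x$ and zero elsewhere. Thus, for all $\nu\in\Lambda_p$,
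$$\kappa(\nu)=D(\nu)\,u^{m(\nu)}+\text{terms of lower degree in }u.\tag{4}$$

Consider the convex, $W$-invariant function $N(\nu)=\sum_{\gamma>0}|\gamma(\nu)|$. At points strictly between $\nu$ and $s_\gamma\nu\neq\nu$ it is strictly less than $N(\nu)$, because the term $|\gamma|$ drops. On the dominant chamber $N$ is the sum of the positive roots. That sum equals $2$ on simple coroots and is at least $2$ on positive coroots. Hence
$$N(y-\gamma^\vee)\le N(x)\quad(\gamma>0),\qquad m(y)=m(x)+2.$$

*Step 1: if $N(\nu)\le N(x)$, then $\kappa(\nu)=D(\nu)e(\nu)$ up to a factor in $\mathbb F_p^\times$.*

We use induction on $N(\nu)$. Every endpoint $\nu'$ of an edge at $\nu$ has $N(\nu')<N(\nu)\le N(x)$. So $\nu'\notin Wx$, and $\kappa(\nu')=0$ by induction. By Lemma 3, $e(\nu)$ divides $\kappa(\nu)$. Comparing with (4) gives the claim.

*Step 2: the value at $y$.*

The endpoints of the edges $(\gamma,j)$ at $y$ lie on the segment from $y-\gamma^\vee$ to $s_\gamma(y-\gamma^\vee)$. So Step 1 applies to all of them. Such an endpoint can lie in $Wx$ only if it is an end of the segment. In that case the dominant element $y-\gamma^\vee$ must equal $x$. The only endpoints in $Wx$ are therefore $x$ and $s_\alpha x$.

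Since $D(x)=0$, the class $\kappa$ vanishes at the endpoint of every edge at $y$ except $(\alpha,1)$, whose endpoint is $s_\alpha x$. By Lemma 3, $\kappa(y)$ is divisible by the weights of the other $m(y)-1=m(x)+1$ edges. Comparing degrees gives
$$\kappa(y)=C\,\frac{e(y)}{\alpha-u},\qquad C\in\mathbb F_p.$$

Suppose $C=0$. By Lemma 3 and Step 1, $\alpha-u$ divides $\alpha\,e(s_\alpha x)$. It is then proportional to a weight at $s_\alpha x$. That weight must be $-\alpha-ju$ with $j\equiv-1\pmod p$. This is impossible, because $0<j<\alpha(x)<p$. Hence $C\ne0$.

Let $\bar\kappa$ be the image of $\kappa$ in $H^*_\Gamma(P)$. Forgetting $T$ sets all roots to zero, so $\bar\kappa(y)$ is a nonzero multiple of $u^{m(x)+1}$. Since $Z_y$ is connected and fixed by $\Gamma$, the class $\bar\kappa$ has the same restriction to each of its points. ∎

## 5. A ball gives an admissible function

Write $M=\mathcal O_\lambda$. Let $\operatorname{pr}$ be the nearest-point projection onto $M$ from a thin tubular neighbourhood in $\mathfrak g$. It is $G$-equivariant.

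**Proposition 5.** *Let $B\subset M$ be a symplectically embedded open ball of radius $r$, and let $0<b<\pi r^2$. There is a smooth function $f$, compactly supported in $\operatorname{pr}^{-1}(B)\cap\{|\xi|<R/2\}$, such that:*

- *$f$ takes the value $-b$ on every adjoint orbit sufficiently close to $M$;*
- *$F_f$ is admissible, with $S$ trivial, for all large $p$.*

We take a radial Hamiltonian that turns the ball by less than a full turn in unit time. Equation (2) discretises its flow, so nonconstant solutions cannot close up.

*Proof.* Let $z:\operatorname{pr}^{-1}(B)\to\mathbb C^n$ be $\operatorname{pr}$ followed by the coordinates of the ball. Since $b<\pi r^2$, there are $r_0<r$, $\sigma_0<2\pi$ and a smooth function $h$ with
$$h(0)=-b,\qquad 0\le h'\le\sigma_0,\qquad h=0\ \text{ on }[r_0^2/2,\infty).$$
Fix $\varepsilon\in(0,1)$ so small that
$$(1+\varepsilon)\sigma_0<2\pi,\qquad e^{2\varepsilon t}-1<|e^{it}-1|\quad\text{for }0<t\le\sigma_0.\tag{5}$$

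For $\xi\in\operatorname{pr}^{-1}(B)$, define a real linear map $L=L_\xi:\mathbb C^n\to\mathfrak g$ by
$$Lw=[\nabla\langle w,z\rangle(\xi),\,\xi],$$
using the real inner product on $\mathbb C^n$. Along $B$, the definition of $\omega$ gives $\omega(Lw,\cdot)=d\langle w,z\rangle$. Hence $dz\circ L=-i$ there.

Choose a $G$-invariant cutoff $\chi:\mathfrak g\to[0,1]$ equal to $1$ near $M$. Take its support so close to $M$ that it lies in $\{|\xi|<R/2\}$ and
$$\|dz\circ L+i\|\le\varepsilon\quad\text{on }\operatorname{supp}\chi\cap\{|z|\le r_0\}.\tag{6}$$
Let $f=\chi\,h(|z|^2/2)$, extended by zero. Orbits close to $M$ project onto $M$, so the first assertion holds.

Since $\chi$ is invariant, $[\nabla\chi,\xi]=0$. Therefore
$$X=\sigma\,Lz,\qquad \sigma=\chi\,h'(|z|^2/2)\in[0,\sigma_0].$$
All these data, and the implied constants below, are independent of $p$.

*Critical points are constant.* We have $\phi''\ge1$, and $f^R$ is Lipschitz. For large $p$, equation (2) therefore gives
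$$|\xi_{k+1}-\xi_k|\le\tfrac2p|X(\xi_k)|.$$
If some $X(\xi_k)$ vanishes, the sequence is thus constant.

Otherwise all $\xi_k$ lie in $\operatorname{supp}f$, with $z_k:=z(\xi_k)\ne0$ and $t_k:=\sigma(\xi_k)/p>0$. On $\operatorname{supp} f$ we have $\Theta=\mathrm{id}+f^R/p$, so (2) gives
$$\xi_{k+1}-\xi_k=t_k\,L_{\xi_k}z_k+O(t_k|z_k|/p).$$
By Taylor's formula and (6), for large $p$,
$$|z_{k+1}-e^{-it_k}z_k|\le2\varepsilon t_k|z_k|.$$
Put $w_k=e^{i(t_0+\dots+t_{k-1})}z_k$ and $t=t_0+\dots+t_{p-1}\in(0,\sigma_0]$. Then $|w_{k+1}-w_k|\le2\varepsilon t_k|w_k|$, and induction gives
$$|w_p-w_0|\le(e^{2\varepsilon t}-1)|w_0|.$$
But $z_p=z_0$, so $w_p=e^{it}w_0\neq0$. This contradicts (5).

*The normal index is unchanged.* A constant critical point of $F_f$ is a zero $\xi$ of $X$. It is therefore critical for $F_{sf}$ for every $s\in[0,1]$. By Lemma 2, it suffices to show that the normal Hessian stays nondegenerate along this path. For this we show that (3), written for $sf$, has only constant $p$-periodic solutions.

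If $\sigma(\xi)=0$, then $d\sigma(\xi)=0$ because $\sigma\ge0$. So $dX=0$, and the claim is clear.

Otherwise $z(\xi)=0$, since $L$ is injective by (6). Then $dX=\sigma L\circ dz$ and $d\Theta=1+O(1/p)$. The nonzero eigenvalues of $s\,d\Theta^{-1}dX$ are those of $s\sigma\,dz\circ d\Theta^{-1}\circ L$. By (5) and (6), for large $p$ their moduli are at most
$$(1+\varepsilon)\sigma_0+O(1/p)<2p\sin(\pi/p).$$
By Fourier expansion, a nonconstant periodic solution would require an eigenvalue $p(\zeta-1)$ with $\zeta^p=1$ and $\zeta\ne1$. Such a number has modulus at least $2p\sin(\pi/p)$. ∎

## 6. Proof of the theorem

Suppose that $M$ contains a symplectic ball $B$ with $\pi r^2>a$. Choose $b$ with $a<b<\pi r^2$, and take $f$ from Proposition 5.

For each large prime $p$, choose $y\in\Lambda$ with $\beta(y)\ge3$ for all simple roots $\beta$ and with $|y-p\lambda|$ bounded independently of $p$. This is possible because $\lambda$ is dominant. Put $x=y-\alpha^\vee$. As $p\to\infty$, both $x/p$ and $y/p$ tend to $\lambda$, and
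$$\frac{|y|^2-|x|^2}{2p}\longrightarrow\langle\lambda,\alpha^\vee\rangle=a<b.$$
Fix a large $p$. By Sard's theorem, $F_f$ has a regular value $c$ with
$$\frac{|y|^2}{2p}-b<c<\frac{|x|^2}{2p}.$$

Let $A=\{F_f\le c\}$. For $\nu=x$ and $\nu=y$ we have $F_f=|\nu|^2/2p+f$ on $Z_\nu$. Consequently
$$A\cap Z_y\ne\emptyset,\qquad A\cap Z_x\subset\{f<0\}\subset\operatorname{pr}^{-1}(B).$$

Since $\mathfrak t$ is normal to $M$ at $\lambda$, we have $\operatorname{pr}(x/p)=\lambda$. So $\operatorname{pr}:Z_x\to M$ is the natural map $G/T\to G/G_\lambda$, where $G_\lambda$ is the stabiliser of $\lambda$.

Because $\langle\lambda,\alpha^\vee\rangle\ne0$, the weight $\varpi$ vanishes on the coroots of $G_\lambda$. It therefore extends to a character of $G_\lambda$, and $D$ is pulled back from $M$. As $B$ is contractible, $D$ vanishes on $A\cap Z_x$.

The class $\bar\kappa$ of Proposition 4 thus satisfies $\tau(\bar\kappa|_A)=0$. Since $F_f$ is admissible, Lemma 1 gives $\bar\kappa|_A=0$. But $A$ contains a point of $Z_y$, and $\bar\kappa$ is nonzero there.

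This contradiction shows that $\pi r^2\le a$ for every symplectic ball in $\mathcal O_\lambda$. ∎
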